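\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{geometry,enumitem,amsmath,amsthm,amssymb}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Osc}{\operatorname{Osc}}

\title{The optimal exponent for the oscillation of harmonic measure density ratios at points of vanishing codimension-one density}
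\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega$ be the harmonic measure of an open set in $\R^{n+1}$, $n\geq2$, and let $\Theta(x,r)=\omega(B(x,r))/r^n$. Lloret and Tolsa showed that the quotients $\Theta(x,r)/\Theta(x,R)$, $r<R$, are unbounded as $R\to0$ at $\omega$-almost every point of zero lower density. We prove that they remain unbounded after division by $\log^{\gamma}(e+1/\Theta(x,R))$ with $\gamma=\frac{n+1}{n-1}$. We also characterize the best possible $\gamma$. It is finite, it is attained, and it equals $1/\theta_n$, where $\theta_n$ is the critical exponent of an inequality for the Poisson kernels of smooth perturbations of a half-space.
\end{abstract}

\section{Introduction}

We study the way in which the density ratios of harmonic measure can tend to zero. For a Radon measure $\mu$ in $\R^{n+1}$ and a harmonic measure $\omega$, write
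\[
\Theta^n_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad Z=\Big\{x\in\R^{n+1}:\lim_{r\to0}\Theta^n_\omega(x,r)=0\Big\}.
\]
In the plane, Jones and Wolff \cite{JW} showed that $\omega$ has dimension at most one, and Wolff's refinement \cite{W2} gives $\omega(Z)=0$.

From now on $n\geq2$. Bourgain \cite{B} proved that the dimension of $\omega$ stays away from $n+1$. Very recently Colbrook and Sadeghi \cite{CS}, and independently Badger and Jain \cite{BJ}, showed that it is less than $n+e^{-2}$. However, it exceeds $n$ for the snowflakes of Wolff \cite{W} and of Lewis, Verchota and Vogel \cite{LVV}, and then $\omega(Z)>0$. Set
\[
\Osc(x,R)=\sup_{0<r<R}\frac{\Theta^n_\omega(x,r)}{\Theta^n_\omega(x,R)},\qquad L(x,R)=\log\Big(e+\frac1{\Theta^n_\omega(x,R)}\Big).
\]
Using a rectifiability criterion of Tolsa \cite{T}, Lloret and Tolsa \cite{LT} proved that $\limsup_{R\to0}\Osc(x,R)=\infty$ for $\omega$-a.e.\ $x\in Z$. Their theorem gives no rate. Our purpose is to show that the correct rate is a power of $L(x,R)$, and to identify that power.

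Call a connected open set $D\subset\R^{n+1}$ \emph{admissible} if it has $\mathcal C^\infty$ boundary and coincides with $\HH=\{x_{n+1}>0\}$ outside a bounded set. Let $u_D$ be the harmonic function in $D$ that vanishes on $\partial D$ and for which $u_D-x_{n+1}$ is bounded. Then $k_D=|\nabla u_D|$ on $\partial D$ is the Poisson kernel with pole at infinity. With $\sigma$ denoting surface measure, define
\begin{gather*}
I_\theta(D)=\int_{\partial D}(k_D^{\theta}-1)\,k_D\,d\sigma,\\
\theta_n=\inf\{\theta>0: I_\theta(D)\geq0\text{ for every admissible }D\}.
\end{gather*}
We will see that $0<\theta_n<1$. Our main result is the following.

\begin{teo}\label{teo:main}
Let $\Omega\subset\R^{n+1}$ be open with compact boundary, and let $\omega$ be its harmonic measure with pole at $p\in\Omega$. Then
\[
\limsup_{R\to0}\frac{\Osc(x,R)}{L(x,R)^{1/\theta_n}}=\infty\qquad\text{for $\omega$-almost every }x\in Z.
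\]
\end{teo}

No larger exponent is possible.

\begin{teo}\label{teo:sharp}
For every $\gamma>1/\theta_n$ there is a bounded domain in $\R^{n+1}$ such that $\omega(Z)=1$ and
\[
\lim_{R\to0}\frac{\Osc(x,R)}{L(x,R)^{\gamma}}=0\qquad\text{for $\omega$-almost every }x.
\]
\end{teo}

\begin{teo}\label{teo:theta}
For every $n\geq2$ we have $0<\theta_n\leq\frac{n-1}{n+1}$.
\end{teo}

The positivity of $\theta_n$ is a restatement of the main computation in \cite{W,LVV}. The subharmonicity of $|\nabla u_D|^{(n-1)/n}$ would only give $\theta_n\leq\frac{n-1}n$, and we go below this value by using the Dirac equation. We do not determine the numerical value of $\theta_n$. In particular, we do not know whether the upper bound is an equality.

Theorems \ref{teo:main} and \ref{teo:theta} have the following explicit consequence.

\begin{coro}\label{coro}
Let $\omega$ be as in Theorem \ref{teo:main}, and let $Z_*$ be the set of points where $\liminf_{r\to0}\Theta^n_\omega(x,r)=0$. If $\gamma\leq1/\theta_n$, and in particular if $\gamma=\frac{n+1}{n-1}$, then
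\[
\limsup_{R\to0}\frac{\Osc(x,R)}{L(x,R)^{\gamma}}=\infty\qquad\text{for $\omega$-almost every }x\in Z_*.
\]
\end{coro}

For example, in $\R^3$ the quotient $\Osc(x,R)/\log^3(1/R)$ is unbounded as $R\to0$ at $\omega$-a.e.\ point where the lower pointwise dimension of $\omega$ exceeds $2$.

The proof of Theorem \ref{teo:main} uses neither Riesz transforms nor rectifiability, and it is independent of \cite{LT}. It rests on two results about non-negative subharmonic functions. Roughly speaking, the first says that the density cannot fall by a large constant factor unless a proportion $\lambda^{-\theta_n}$ of the mass is allowed to rise by a factor $\lambda$. The second says that sudden falls by a factor $\lambda^N$ are rare. Hence the first result can be applied at many different levels of the density. If Theorem \ref{teo:main} failed, the masses obtained at these levels would have infinite sum.

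Several tools come from earlier work. Modifying the domain by means of stopping balls goes back to \cite{JW}. The square function estimate in Section \ref{sec4}, and its use to detect flatness, follow Lewis and Vogel \cite{LV} and Hofmann, Le, Martell and Nystr\"om \cite{HLMN}. A smoothing of the Riesz measure like ours appears in \cite[L.~2.3]{BJ}. Our examples are lacunary versions of Wolff's snowflakes. The proof of Theorem \ref{teo:theta} combines the subharmonicity of Stein and Weiss \cite{SW} with a boundary value problem from \cite{HMZ}, in the spirit of Witten \cite{Wi}. For $n=2$, the integral it estimates occurs in the mass of zero area singularities in general relativity, where related lower bounds were obtained by Robbins \cite{R} and, conditionally, by Bray and Jauregui \cite{BrJ}.

Section \ref{sec2} deduces Corollary \ref{coro} and collects background material. Sections \ref{sec3} and \ref{sec4} contain the two results on subharmonic functions, and Section \ref{sec5} proves Theorem \ref{teo:main}. Theorems \ref{teo:sharp} and \ref{teo:theta} are proved in Sections \ref{sec6} and \ref{sec7}, which do not depend on Sections \ref{sec3}--\ref{sec5}.

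\section{Preliminaries}\label{sec2}

We write $a\lesssim b$ if $a\leq Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Balls are open, and $tB$ is the concentric dilate of $B$. Measures of arbitrary sets are outer measures. By Vitali's lemma we mean the $5r$-covering theorem \cite[Chapter 2]{MAT}, in which $5$ may be replaced by $3$ for finite families.

\subsection{Proof of Corollary \ref{coro} using Theorems \ref{teo:main} and \ref{teo:theta}}

Only the points $x\in Z_*\setminus Z$ need to be considered. For these, $\sup_{r<R}\Theta^n_\omega(x,r)$ is bounded below by a positive number independent of $R$. On the other hand, $\Theta^n_\omega(x,R)L(x,R)^\gamma\to0$ along some sequence $R\to0$. \qed

\subsection{Subharmonic functions and harmonic measure}

We use the following classical facts; see \cite{AG}. Let $\EE(x)=c|x|^{1-n}$ be the fundamental solution of $-\Delta$. For a bounded open set $W$, let $G_W\mu$ be the Green potential of $\mu|_W$, extended by zero. If $G_W\tau\leq G_W\mu$, then $\tau(W)\leq\mu(W)$.

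Let $u\geq0$ be bounded and subharmonic, and let $\mu=\Delta u$. The least harmonic majorant of $u$ in $W$ is $u+G_W\mu$, and so
\begin{equation}\label{eq:riesz}
G_W\mu\leq\sup_Wu.
\end{equation}
For $B=B(x,r)$ we have
\begin{gather}
\dashint_{\partial B}u\,d\sigma=u(x)+c_n\int_0^r\Theta^n_\mu(x,s)\,ds,\label{eq:jensen}\\
\sup_{\overline B}u\lesssim\dashint_{\partial(2B)}u\,d\sigma,\qquad\mu(\overline B)\lesssim r^{n-1}\sup_{2B}u.\label{eq:sup}
\end{gather}
If $u=0$ on $\overline B$, a radial barrier gives
\begin{equation}\label{eq:barrier}
u(y)\lesssim\frac{\dist(y,B)}r\,\sup_{2B}u\qquad\text{for }y\in2B.
\end{equation}
If $B'\subset2B$ is a ball of radius $r'$, Harnack's inequality for $u+G_{4B}\mu$, averaged over $B'$, gives
\begin{equation}\label{eq:harnack}
\sup_{2B}u\lesssim\sup_{B'}u+(r')^{1-n}\mu(4B).
\end{equation}

For $\omega$ as in Theorem \ref{teo:main}, the Green function $G=\EE(\cdot-p)-\EE*\omega$ is non-negative and subharmonic in $\R^{n+1}\setminus\{p\}$, where $\Delta G=\omega$. It vanishes quasi-everywhere outside $\Omega$, and hence $\omega$-a.e. No Wiener regularity is needed for this.

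\subsection{Admissible domains}

If $D$ is admissible, odd reflection extends $v=u_D-x_{n+1}$ to a bounded harmonic function near infinity. Thus, for large $|x|$,
\begin{equation}\label{eq:decay}
|v(x)|\lesssim|x_{n+1}|\,|x|^{-n-1},\qquad|\nabla^jv(x)|\lesssim|x|^{-n-j}.
\end{equation}
So $k_D=1+O(|x|^{-n-1})$, and $k_D\approx1$ by Hopf's lemma. It follows that $I_\theta(D)$ converges absolutely. Moreover, $I_\theta(D)/\theta$ is continuous and non-decreasing in $\theta$, and it tends to $\int k_D\log k_D\,d\sigma$ as $\theta\to0$. Hence, for $\theta>0$,
\begin{equation}\label{eq:crit}
I_\theta(D)\geq0\text{ for every admissible }D\quad\Longleftrightarrow\quad\theta\geq\theta_n.
\end{equation}
The next result is due to Wolff \cite{W} for $n=2$, and to Lewis, Verchota and Vogel \cite{LVV} in general. It shows that $\theta_n>0$.

\begin{lema}\label{lema:wolff}
There is $\phi\in\mathcal C_c^\infty(\R^n)$ such that the domain $D$ above the graph of $\phi$ satisfies $\int_{\partial D}k_D\log k_D\,d\sigma<0$.
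\end{lema}

\section{Key theorem}\label{sec3}

In this section $\theta=\theta_n$, so that $0<\theta<1$ by Theorem \ref{teo:theta}.

\begin{teo}\label{teo:key}
For every $\eta>0$ there are $\delta,\ve>0$ with the following property. Let $u:B(0,100)\to[0,1]$ be subharmonic, and suppose that $\mu=\Delta u$ satisfies $\mu(B(0,1))\geq\eta$. Let $\lambda\geq1$, and let $F\subset\overline B(0,40)$ be a Borel set such that for every $x\in F$ there is $\rho\in(0,1]$ with
\begin{equation}\label{eq:key}
u\leq\delta\rho\ \text{ in }B(x,3\rho),\qquad u\leq\lambda r\ \text{ in }B(x,r)\ \text{ for }\rho\leq r\leq1.
\end{equation}
Then $\mu(\overline B(0,40)\setminus F)\geq\ve\lambda^{-\theta}$.
\end{teo}

We first turn \eqref{eq:crit} into a local inequality. On the boundary of a union of balls, gradients are taken from outside.

\begin{lema}\label{lema:obstacle}
Let $S$ be a finite union of closed balls. Let $v$ be continuous, harmonic in $\HH\setminus S$ and zero elsewhere, with $v-x_{n+1}$ bounded in $\HH$. Then
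\[
\int_{\HH\cap\partial S}|\nabla v|^{1+\theta}\,d\sigma\geq\int_{\HH\cap\partial S}|\nabla v|\,d\sigma.
\]
\end{lema}

\begin{proof}
We have $0\leq v\leq x_{n+1}$ in $\HH$, so $v$ is Lipschitz by \eqref{eq:barrier}. The edges of $\HH\setminus S$ form a compact $\sigma$-null set, off which $\nabla v$ is continuous up to the boundary. Thus $\Delta v=|\nabla v|\,\sigma|_{\partial(\HH\setminus S)}$.

Take a ball $B_0\supset S$ centered at $0$, and $\chi\in\mathcal C^\infty_c$ with $0\leq\chi\leq1$ and $\chi=1$ in $2B_0$. For small regular values $t$ of $v$, let $D_t=\{v>t\chi\}$. Outside a small neighborhood of $S$, Hopf's lemma shows that $\partial D_t$ is a graph which converges smoothly to $\partial\HH$. Also, $D_t$ is connected by the maximum principle. So it is admissible.

Write $u_{D_t}=v-th_t$, where $0\leq h_t\leq1$ is harmonic with boundary values $\chi$. Outside $B_0$ we have $|\nabla h_t|\lesssim|x|^{-n-1}$, uniformly in $t$. Hence $1-h_t\lesssim v-t$ on $D_t\cap\partial B_0$, and then in $D_t\cap B_0$ by the maximum principle. Therefore $k_{D_t}=(1+O(t))|\nabla v|$ on $B_0\cap\partial D_t$. Since $|\nabla v|\,\sigma|_{\{v=t\}}=\Delta(v-t)^+$ converges weakly to $\Delta v$, we get
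\[
0\leq\lim_{t\to0}I_\theta(D_t)=\int_{\partial(\HH\setminus S)}(|\nabla v|^\theta-1)|\nabla v|\,d\sigma.
\]
The integrand is non-positive on $\partial\HH$, because $v\leq x_{n+1}$.
\end{proof}

\begin{lema}\label{lema:local}
Let $S$ be a finite union of closed balls. Let $v:B(0,20)\to[0,1]$ be continuous, zero on $S$ and harmonic off $S$. If $\Delta v(B(0,2))\geq\eta>0$, then
\[
\int_{B(0,15)\cap\partial S}|\nabla v|^{1+\theta}\,d\sigma\geq c(n,\eta)>0.
\]
\end{lema}

\begin{proof}
Let $\mu=\Delta v$, and let $\kappa>0$ be small. Implicit constants may depend on $\eta$, but not on $\kappa$. Since $\int_{B(0,3)}v\gtrsim1$, the maximal theorem gives $z\in B(0,3)$ with $v(z)\gtrsim1$ and $\mu(\overline B(z,r))\lesssim r^{n+1}$ for all $r\leq5$. Let $r$ be the smallest number $5\cdot2^{-j}$, $j\geq0$, with $\mu(\overline B(z,r))\geq\kappa r^{n-1}$. Then $r\gtrsim\kappa^{1/2}$.

Replace $v$ by $v(z+r\,\cdot/8)$, and change $S$ and $\mu$ accordingly. Now $v(0)\gtrsim1$, $\mu(\overline B(0,4))\leq4^{n-1}\kappa$ and $\mu(\overline B(0,8))\geq8^{n-1}\kappa$. So there is $y_1$ with
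\[
4\leq|y_1|\leq8,\qquad\mu(B(y_1,1))\gtrsim\kappa.
\]
It suffices to show that $\int_{B(0,16)\cap\partial S}|\nabla v|^{1+\theta}d\sigma\gtrsim\kappa$ for some $\kappa=\kappa(n,\eta)$.

We first clear a neighborhood of the origin. Fix $\alpha\in(n-1,n-\theta)$ and let $\mu_0=\mu|_{B(0,4)}$. By Harnack's inequality, $v+G_{B(0,4)}\mu\geq2c_1$ in $\overline B(0,3)$, with $c_1\approx1$. Thus $\EE*\mu_0\geq c_1$ on $Y=\{v\leq c_1\}\cap\overline B(0,3)$. Since $\alpha>n-1$, every $y\in Y$ has a radius $s_y$ with $\mu_0(B(y,s_y))\gtrsim s_y^\alpha$. For small $\kappa$ this forces $s_y<1/100$.

The measure $\mu$ vanishes in the interior of $S$. Hence a ball of $S$ that meets $\overline B(0,2)$ has radius less than $1/100$, its center $y$ lies in $Y$, and it is contained in $B(y,s_y)$. Cover $Y$ by finitely many balls $B(y,s_y)$, including those just mentioned. Vitali's lemma gives disjoint balls $B_j$ among them, of radii $s_j$, such that every ball of the cover lies in some $3B_j$. Since $\sum s_j^\alpha\lesssim\kappa$, we have $\sum s_j^{n-\theta}\lesssim\kappa^{(n-\theta)/\alpha}$. By Fubini's theorem there is $a\in[1,2]$ such that
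\begin{equation}\label{eq:rim}
\sum_{j\in J}s_j^{n-1-\theta}\lesssim\kappa^{(n-\theta)/\alpha},\qquad J=\{j:3\overline{B_j}\cap\partial B(0,a)\neq\emptyset\}.
\end{equation}
Let $S'$ be the union of the balls $3\overline{B_j}$, $j\in J$, and of the balls of $S$ that miss $\overline B(0,a)$. Then $S'$ misses $B(0,1/2)$ and contains $S\setminus B(0,a)$. Also, $v>c_1$ on $\partial B(0,a)\setminus S'$.

Let $B'=B(y_1,|y_1|)$, and let $P(y)=(2y\cdot y_1-|y|^2)|y|^{-n-1}$ be its Poisson kernel with pole at $0\in\partial B'$, up to a constant factor. Let $g$ be continuous off $0$, harmonic in $B'\setminus S'$ and zero elsewhere, with $P-g$ bounded in $B'$. Then $P-g=G_{B'}\tau$ in $B'$, where $\tau=\Delta g|_{B'}$. The Kelvin transform maps $B'$ to a half-space, $P$ to $2x\cdot y_1-1$, and $S'$ to a finite union of balls. As $|y|\approx1$ on $B'\cap S'$, Lemma \ref{lema:obstacle} yields
\[
\int_{B'\cap\partial S'}|\nabla g|^{1+\theta}\,d\sigma\gtrsim\tau(B').
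\]
On $S\cap B(y_1,1)$ we have $G_{B'}\tau=P\gtrsim1$. So, by \eqref{eq:riesz},
\[
\tau(B')\geq\int G_{B'}\mu\,d\tau=\int G_{B'}\tau\,d\mu\gtrsim\kappa.
\]
On the other hand, the maximum principle gives $g\lesssim v$ in $B'\setminus B(0,a)$. Hence $|\nabla g|\lesssim|\nabla v|$ on the part of $B'\cap\partial S'$ outside the balls $3\overline{B_j}$, $j\in J$. On the boundary of such a ball, $|\nabla g|\lesssim1/s_j$ by \eqref{eq:barrier}. Together with \eqref{eq:rim}, this gives
\[
\kappa\lesssim\int_{B(0,16)\cap\partial S}|\nabla v|^{1+\theta}\,d\sigma+\kappa^{(n-\theta)/\alpha}.
\]
The last term is absorbed if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:key}]
Let $B_0=B(0,40)$ and suppose that $\mu(\overline{B_0}\setminus F)<\ve\lambda^{-\theta}$. By inner regularity, the same holds with $F$ replaced by a finite union of balls $B(x_i,\rho_i)$ satisfying \eqref{eq:key}. This strict inequality survives a fine enough mollification. So we may assume that $u$ is smooth in $B(0,90)$, that $\mu(B(0,3/2))\geq\eta$, and that
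\[
u\leq\delta\rho_i\ \text{ in }B(x_i,2\rho_i),\qquad u\leq2\lambda r\ \text{ in }B(x_i,r)\ \text{ for }\rho_i\leq r\leq20.
\]
Put $S=\bigcup_i\overline B(x_i,\rho_i)$, $W=B_0\setminus S$ and $m=\mu(W)<\ve\lambda^{-\theta}$. We will build a function that contradicts Lemma \ref{lema:local}. Implicit constants depend only on $n$.

\medskip\noindent\textbf{Step 1: the modified function.}
Let $w=G_W\mu$. Then $w=\EE*(\mu|_W-\nu)$, where $\nu$ is a positive measure on $\partial W$ of mass $m$. Let $u_1$ be continuous, harmonic in $W$, and equal to $(u-\delta)^+$ elsewhere. It is subharmonic, it vanishes on $S$, and
\[
0\leq u_1\leq1,\qquad u-\delta\leq u_1\leq u+w.
\]
Call $i$ \emph{bad} if $x_i\in B(0,25)$ and $\dashint_{\partial B(x_i,r)}w\,d\sigma\geq\lambda r$ for some $r\geq\rho_i$. In that case let $R_i$ be the largest such $r$, and call $B(x_i,R_i)$ a bad ball. Note that $R_i^n\lesssim m\leq\ve$. For the other indices let $R_i=\rho_i$. By \eqref{eq:sup},
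\begin{equation}\label{eq:u1}
u_1\leq C_1\lambda r\ \text{ in }B(x_i,r)\qquad\text{if }x_i\in B(0,25),\ R_i\leq r\leq10.
\end{equation}
Let $S'=\bigcup_i\overline B(x_i,R_i)$. Let $u_2$ be continuous in $\overline{B_0}$, harmonic in $B_0\setminus S'$, zero on $S'$, and equal to $u_1$ on $\partial B_0$. Then $u_1-u_2=G_W\tau$, where $\tau=\Delta u_2|_W$ is carried by the closures of the bad balls.

\medskip\noindent\textbf{Step 2: $\tau(W)\lesssim m$.}
Let $c_0=5^{-n-1}/(8C_1)$ and $A=\{y\in W:w(y)\geq c_0u_1(y)\}$. We have $G_W(\tau|_A)\leq u_1\leq w/c_0$ on $A$. By the maximum principle, $G_W(\tau|_A)\leq w/c_0$ in $W$. Hence $\tau(A)\leq m/c_0$.

Let $B$ be a bad ball of radius $R$, and let $t\geq1$. The function $w+G_{(2t+1)B}\nu$ is non-negative and superharmonic in $(2t+1)B$, and its mean over $B$ is at least $\lambda R$. Therefore
\begin{equation}\label{eq:super}
w+G_{(2t+1)B}\nu\geq(t+1)^{-n-1}\lambda R\qquad\text{in }tB.
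\end{equation}
With $t=4$, this and \eqref{eq:u1} show that $G_{9B}\nu\gtrsim\lambda R$ in $(4B\cap W)\setminus A$. Also, $G_{9B}\tau\leq\sup_{9B}u_2\lesssim\lambda R$. By the symmetry of the Green function,
\begin{equation}\label{eq:tau}
\tau(4B\setminus A)\lesssim\nu(9B).
\end{equation}

To sum over the bad balls, we fix a small $\kappa=\kappa(n)$ and distinguish two types. If $\nu(41B)\geq\kappa\lambda R^n$, then $\tau(123B)\lesssim\lambda R^n\lesssim\nu(41B)$ by \eqref{eq:sup} and \eqref{eq:u1}. By Vitali's lemma for the balls $41B$, the closures of the balls of this type have total $\tau$-measure $\lesssim m$.

If instead $\nu(41B)<\kappa\lambda R^n$, put $r=21^{-n-1}R/2$. By \eqref{eq:super} with $t=20$, for every $y\in18B$,
\[
\dashint_{\partial B(y,r)}w\,d\sigma\geq2\lambda r-C\kappa\lambda R^nr^{1-n}\geq\lambda r.
\]
So every bad ball centered in $18B$ has radius at least $r$. Consequently, for a disjoint family of balls of the second type, the balls $9B$ have bounded overlap. Choose such a family by Vitali's lemma and sum \eqref{eq:tau}. This completes Step 2.

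\medskip\noindent\textbf{Step 3: the contradiction.}
We have $\|u_2-u\|_{L^1(B_0)}\lesssim\delta+m$. So $\Delta u_2(B(0,2))\geq\eta/2$ if $\delta$ and $\ve$ are small. On $B(0,15)\cap\partial S'$, \eqref{eq:barrier} and \eqref{eq:u1} give $|\nabla u_2|\lesssim\lambda$. Hence the part of this set lying in $W$ contributes $\lesssim\lambda^\theta m$ to $\int|\nabla u_2|^{1+\theta}d\sigma$.

The remaining part lies in $\partial S$. The function $(u_1-w)^+$ is subharmonic in $B_0$, vanishes on $S$, and is at most $u$. Applying \eqref{eq:barrier} to it, and using $u_2\leq w+(u_1-w)^+$, we get $|\nabla u_2|\leq|\nabla w|+C\delta$ a.e.\ on this part. Thus
\[
|\nabla u_2|^{1+\theta}\lesssim\delta^\theta|\nabla u_2|+\lambda^\theta|\nabla w|
\]
there. Since $|\nabla w|\sigma\leq\nu$ on $B_0\cap\partial S$ and $\Delta u_2(B(0,15))\lesssim1$, we obtain
\[
\int_{B(0,15)\cap\partial S'}|\nabla u_2|^{1+\theta}\,d\sigma\lesssim\delta^\theta+\lambda^\theta m\leq\delta^\theta+\ve.
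\]
For small $\delta$ and $\ve$ this contradicts Lemma \ref{lema:local}.
\end{proof}

\section{Sudden falls of the density}\label{sec4}

\begin{teo}\label{teo:fall}
There is an integer $N=N(n)\geq4$ such that the following holds for all $\lambda\geq\lambda_0(n)$. Let $u\geq0$ be subharmonic in $B(0,100)$ and $\mu=\Delta u$. Let $F\subset B(0,1)$, and suppose that every $x\in F$ has a radius $r_x\in(0,1]$ such that:
\begin{enumerate}[label=\alph*)]
\item $u(y)\leq\lambda|y-x|$ for all $y\in B(0,100)$;
\item $\mu(B(x,s))\geq s^n/\lambda$ for $r_x\leq s\leq1$;
\item $u\leq\lambda^{-N}r_x$ in $B(x,r_x/\lambda)$.
\end{enumerate}
Then $\mu(F)\leq\lambda^{-2}$.
\end{teo}

In the proof, implicit constants and exponents denoted by $C$ are independent of $\lambda$ and $N$. We choose $\lambda_0$ last. Exhausting $F$, we may assume that $\inf_Fr_x>0$.

\subsection{Regularization}

The function $d(y)=\inf_{x\in F}(|y-x|+r_x)$ is $1$-Lipschitz and bounded away from zero, and $u\leq\lambda d$. By b) and \eqref{eq:sup}, for $y\in B(0,10)$ and $d(y)\leq s\leq1$,
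\begin{equation}\label{eq:heavy}
\mu(B(y,3s))\gtrsim s^n/\lambda,\qquad\sup_{B(y,6s)}u\gtrsim s/\lambda.
\end{equation}
Comparing this with c), we find $r_x/(6\lambda)\leq d(x)\leq r_x$ for $x\in F$. So $u\leq6\lambda^{1-N}d(x)$ in $B(x,d(x)/\lambda)$.

Let $\varphi_y$ be a standard radial mollifier centered at $y$, of radius $\lambda^{-2}d(y)$, and set
\[
f=u+\int_{B(0,10)}\big[\EE(\cdot-y)-\EE*\varphi_y\big]\,d\mu(y)+\lambda^{-N}\inf d.
\]
The bracket is non-negative and vanishes off $\supp\varphi_y$. In $B(0,9)$, the function $f$ is smooth and positive, with $\Delta f=\int\varphi_y\,d\mu(y)\geq0$. Averaging over $B(z,\lambda^{-2}d(z))$ and using \eqref{eq:sup}, we get
\[
f(z)\lesssim\sup_{B(z,6\lambda^{-2}d(z))}u+\lambda^{-N}d(z).
\]
Together with interior estimates, this gives, in $B(0,5)$ and for $j\leq3$,
\begin{equation}\label{eq:f}
u\leq f\lesssim\lambda d,\qquad|\nabla^jf|\leq\lambda^Cd^{1-j},\qquad|\nabla f|^2\leq\lambda^Cf/d.
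\end{equation}
The last bound follows from the second one, Taylor's formula and $f\geq0$.

Let $F^*=\bigcup_{x\in F}B(x,\lambda^{-2}d(x))$. Then $\mu(F)\leq\int_{F^*}\Delta f$, and for $z\in F^*$,
\begin{equation}\label{eq:deep}
f\lesssim\lambda^{1-N}d(z)\ \text{ in }B(z,\lambda^{-2}d(z)),\qquad\Delta f(z)\leq\lambda^{C-N}/d(z).
\end{equation}

By Fubini's theorem, $\int_{B(0,5)}(\Delta f+d\,|\nabla\Delta f|)\leq\lambda^C$. Multiply the identity $\Delta|\nabla f|^2=2|\nabla^2f|^2+2\nabla f\cdot\nabla\Delta f$ by $\zeta f$, where $\zeta\in\mathcal C_c^\infty(B(0,5))$ is a cutoff equal to $1$ in $B(0,4)$. Integrating by parts on the left and using \eqref{eq:f}, we obtain
\begin{equation}\label{eq:energy}
\int_{B(0,4)}f\,\big(|\nabla^2f|^2+|\nabla\Delta f|\big)\leq\lambda^C.
\end{equation}

\subsection{Flat points}

For $j=5,6$, let
\[
T_j(y)=\{z\in B(y,\lambda^jd(y)):d(z)>\lambda^{-j}d(y)\}.
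\]
If $z\in T_j(y)$, then $d(y)\geq\lambda^{-j}d(z)/2$ and $|y-z|\leq\lambda^{2j}d(z)$. So every measure $\tau$ satisfies
\begin{equation}\label{eq:overlap}
\int\frac{\tau(T_j(y))}{d(y)^{n+1}}\,dy\leq\lambda^C\tau(\R^{n+1}).
\end{equation}
Call $y$ \emph{flat} if $d(y)\leq\lambda^{-5}$ and $d\,|\nabla^2f|\leq\lambda^{-20}$ in $T_5(y)$. Let $O\subset B(0,2)$ be the interior of the set of flat points. Let $\NN$ be the set of $y\in B(0,3)$ such that $B(y,d(y)/2)$ contains a point that is not flat.

\begin{lema}\label{lema:packing}
We have $\int_\NN d(y)^{-1}\,dy\leq\lambda^C$.
\end{lema}

\begin{proof}
We may disregard the points with $d(y)\geq\lambda^{-5}/2$. For any other $y\in\NN$, there are $y'\in B(y,d(y)/2)$, $z\in T_5(y')$ and a unit vector $e$ with $|\partial_e^2f(z)|\gtrsim\lambda^{-20}/d(z)$. By \eqref{eq:f}, this persists in a ball of radius $\lambda^{-C}d(z)$. Since $f\geq0$, a second difference shows that $f\geq\lambda^{-C}d(z)$ at some point of the concentric ball of half the radius. By \eqref{eq:f} again, such a bound holds in a ball of radius $\lambda^{-C}d(z)$ around that point. Hence
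\[
d(y)^n\leq\lambda^C\int_{T_6(y)\cap B(0,4)}f\,|\nabla^2f|^2.
\]
Now apply \eqref{eq:overlap} and \eqref{eq:energy}.
\end{proof}

Define the open set $V=\{y\in O:|\nabla f(y)|<3\lambda^{-3}\}$.

\begin{lema}\label{lema:geometry}
The set $V$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item If $y\in V$ and $s\geq d(y)$, then $|B(y,7s)\setminus V|\gtrsim s^{n+1}$.
\item Let $x,y\in V$ with $|x-y|\leq100\,d(x)$ and $d(y)\geq d(x)/\lambda$. For $0\leq t\leq1$ put $z_t=(1-t)y+tx$ and $\rho_t=(1-t)d(y)+t\,d(x)$. Then $B(z_t,\rho_t/24)\subset T_5(x)$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $y$ be flat and $\ell=d(y)$. At the points of $B(y,\lambda^5\ell)$ where $f>\lambda^{-3}\ell/2$, we have $d>\lambda^{-5}\ell$ by \eqref{eq:f}, and so $|\nabla^2f|\leq\lambda^{-15}/\ell$. Therefore
\[
f_y(z)=\max(f(z),\lambda^{-3}\ell)+\lambda^{-15}|z-y|^2/\ell
\]
is convex in $B(y,\lambda^5\ell)$, and $f\leq f_y\leq f+2\lambda^{-3}\ell$ there. We claim that
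\begin{equation}\label{eq:light}
f\lesssim\lambda^{-3}d(y)\ \text{ in }B(y,d(y)/2),\qquad\text{for every }y\in V.
\end{equation}
Since $|\nabla f|\leq4\lambda^{-3}$ in this ball, it suffices to bound $f(y)$. If $f(y)>\lambda^{-3}\ell$, then $\nabla f_y(y)=\nabla f(y)$. Choose $x\in F$ with $|x-y|<2\ell$. Convexity and \eqref{eq:deep} give $f(y)\leq f_y(x)+6\lambda^{-3}\ell\lesssim\lambda^{-3}\ell$, as claimed.

For i) we may assume that $s<1$, since $V\subset B(0,2)$. We have $\mu(B(y,8s))\lesssim\lambda s^n$. So, by \eqref{eq:heavy}, the set $B(y,7s)\cap\{d\leq\lambda^{-3}s\}$ is covered by $\lesssim\lambda^{2+3n}$ balls of radius $6\lambda^{-3}s$. Its volume is therefore $\lesssim s^{n+1}/\lambda$. Thus we are done unless there is $y'\in V\cap B(y,7s)$ with $d(y')>\lambda^{-3}s$.

In that case $f_{y'}$ is convex in $B(y,7s)$. By \eqref{eq:heavy}, it is $\gtrsim s/\lambda$ at some point of $B(y,6s)$. So $f\gtrsim s/\lambda$ in the intersection of $B(y,7s)$ with a half-space containing that point. By \eqref{eq:light}, this intersection misses $V$, which proves i).

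For ii), the convexity of $f_x$ and \eqref{eq:light} at $x$ and $y$ give $f\lesssim\lambda^{-3}d(x)\leq\lambda^{-2}\rho_t$ in $B(z_t,\rho_t/2)$. By \eqref{eq:heavy}, this forces $d(z_t)>\rho_t/12$, and ii) follows.
\end{proof}

By i) and the mean value inequality, there is $c=c(n)>0$ with the following property. If $v\geq0$ is subharmonic in $B(y,7s)$ and vanishes a.e.\ outside $V$, then
\begin{equation}\label{eq:contract}
v(y)\leq(1-c)\sup_{B(y,7s)}v\qquad\text{for }y\in V,\ s\geq d(y).
\end{equation}

\subsection{An estimate for killed Brownian motion}

Let $q=\Delta f/f\geq0$, so that $(-\Delta+q)f=0$. Start a Brownian motion with generator $\Delta$ at $y\in V$, kill it at rate $q$, and stop it when it leaves $V$. Let $h(y)$ be the probability that it is killed in $F^*\cap V$. Then $h$ is continuous in $V$, $0\leq h\leq1$, and $(-\Delta+q)h=q\mathbf 1_{F^*}$ in $V$.

\begin{lema}\label{lema:killed}
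Given $m\geq1$, if $N\geq N(n,m)$ and $\lambda$ is large, then $h(y_0)\leq\lambda^{-m}$ for every $y_0\in V$ with $f(y_0)\geq\lambda^{-m}d(y_0)$.
\end{lema}

\begin{proof}
In this proof only, $C$ may depend on $m$. Let $\ell_0=d(y_0)$, and let $\tau$ be the law of the final position of the process started at $y_0$. Then $v=\EE(\cdot-y_0)-\EE*\tau$ is the Green function of $-\Delta+q$ in $V$. It is non-negative, subharmonic off $y_0$, and zero a.e.\ outside $V$. In $V$, the measure $\tau$ has density $qv$.

By \eqref{eq:f}, $f\geq\lambda^{-m}\ell_0/2$ in a closed ball $B_*$ centered at $y_0$ of radius $\lambda^{-C}\ell_0$. By \eqref{eq:deep}, $B_*$ misses $F^*$. The maximum principle for $-\Delta+q$ gives
\begin{equation}\label{eq:vf}
v\leq\lambda^C\ell_0^{-n}f\qquad\text{in }B(0,5)\setminus B_*.
\end{equation}
Hence, by \eqref{eq:deep},
\begin{equation}\label{eq:qv}
q(x)v(x)\leq\lambda^{C-N}\ell_0^{-n}/d(x)\qquad\text{for }x\in F^*\cap V.
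\end{equation}

Iterating \eqref{eq:contract}, we see that Brownian motion leaves $B(y_0,R)$ before leaving $V$ with probability $\lesssim(\ell_0/R)^{c'}$, where $c'=c'(n)>0$. Fix $R=\lambda^C\ell_0$ so that $\tau(B(y_0,R)^c)\leq\lambda^{-m}/2$. It remains to estimate the $\tau$-measure of $F^*\cap V\cap B(y_0,R)$. We split its points $x$ into three classes, writing $\ell=d(x)$.

\medskip\noindent\textbf{Case 1:} $\ell\geq\ell_0/300$. By \eqref{eq:qv}, these points have $\tau$-measure at most $\lambda^{C-N}$.

\medskip\noindent\textbf{Case 2:} $\tau(T_5(x))\geq\lambda^{-N/2}(\ell/\ell_0)^n$. Here \eqref{eq:qv} gives $q(x)v(x)\leq\lambda^{C-N/2}\tau(T_5(x))\,\ell^{-n-1}$. By \eqref{eq:overlap}, these points have $\tau$-measure at most $\lambda^{C-N/2}$.

\medskip\noindent\textbf{Case 3:} neither condition holds. Then $B(x,200\ell)$ misses $B_*$, because $|x-y_0|\geq\ell_0-\ell$. Put $\beta=\lambda^{-N/2}\ell/\ell_0^n$. By \eqref{eq:vf} and \eqref{eq:deep}, $v\leq\lambda^C\beta$ in $B(x,\lambda^{-2}\ell)$.

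Let $y\in V\cap B(x,100\ell)$ with $d(y)\geq\ell/\lambda$. By Lemma \ref{lema:geometry} ii), we can join $x$ to $y$ by a chain of $O(\log\lambda)$ balls $B_i=B(z_{t_i},\rho_{t_i}/100)$ with $B_{i-1}\subset2B_i$ and $4B_i\subset T_5(x)$. Applying \eqref{eq:harnack} along the chain, we get $v(y)\leq\lambda^C\beta$.

At the points of $V$ with $d(y)<\ell/\lambda$ we use \eqref{eq:contract} with $s=\ell/\lambda$ instead. So the suprema $M_i$ of $v$ over $B(x,(100-7i/\lambda)\ell)$ satisfy $M_{i+1}\leq\max(\lambda^C\beta,(1-c)M_i)$. Also, $M_0\leq\lambda^C\ell/\ell_0^n$ by \eqref{eq:vf}. After $\lfloor\lambda\rfloor$ steps we obtain, for large $\lambda$,
\[
v\leq\lambda^C\beta\qquad\text{in }B(x,90\ell).
\]
By \eqref{eq:sup} and \eqref{eq:heavy},
\[
\tau(B(x,15\ell))\leq\lambda^{C-N/2}\ell_0^{-n}\mu(B(x,3\ell)).
\]
Since $\mu(B(y_0,2R)\cap B(0,3))\lesssim\lambda R^n$, Vitali's lemma shows that this class also has $\tau$-measure at most $\lambda^{C-N/2}$.

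\medskip
Thus $h(y_0)\leq\lambda^{-m}/2+\lambda^{C-N/2}$, and it suffices to take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:fall}]
Let $\ve=\lambda^{-m}$, where $m=m(n)$ is large, and take $N$ as in Lemma \ref{lema:killed}. Write $g=\lambda^3|\nabla f|$. By that lemma and \eqref{eq:f}, at the points of $V$ where $h>\ve$ we have
\begin{equation}\label{eq:hlarge}
f<\ve d,\qquad|\nabla f|\leq\lambda^C\ve^{1/2}.
\end{equation}
In particular $g<1/2$ there. By \eqref{eq:deep} and \eqref{eq:f}, $g<1/2$ in $F^*$ as well.

Let $\Phi=\phi(\lambda^3\nabla f)$, where $\phi\in\mathcal C_c^\infty(B(0,2))$, $0\leq\phi\leq1$ and $\phi=1$ in $B(0,1)$. By \eqref{eq:energy}, $\int_{B(0,4)}f|\Delta\Phi|\leq\lambda^C$. Define in $O$
\[
\Psi=\begin{cases}h&\text{where }g<1,\\ \min(h,\ve\Phi)&\text{where }1/2<g<3,\\0&\text{where }g>2.\end{cases}
\]
These formulas agree on the overlaps. Since a minimum of supersolutions is a supersolution,
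\begin{equation}\label{eq:Psi}
(-\Delta+q)\Psi\geq q\mathbf 1_{F^*}-\ve|\Delta\Phi|\qquad\text{in }O,
\end{equation}
in the sense of distributions. By \eqref{eq:hlarge} and \eqref{eq:f}, $\Psi\,(|\nabla f|+f/d)\leq\lambda^C\ve^{1/2}$ in $O$.

A partition of unity subordinate to balls $B(y_i,d(y_i)/10)$ provides $\chi\in\mathcal C^\infty_c(O)$ with $0\leq\chi\leq1$, $|\nabla^j\chi|\lesssim d^{-j}$, and $\chi=1$ near every point of $B(0,3)\setminus\NN$. Test \eqref{eq:Psi} against $\chi f$ and use Lemma \ref{lema:packing}:
\[
\int_{F^*}\chi\,\Delta f\leq\ve\int_Of|\Delta\Phi|+\int_{\NN\cap O}\Psi\,|2\nabla\chi\cdot\nabla f+f\Delta\chi|\leq\lambda^{C-m/2}.
\]
Finally, $\int_{F^*\cap\NN}\Delta f\leq\lambda^{C-N}$ by \eqref{eq:deep} and Lemma \ref{lema:packing}. So $\mu(F)\leq\lambda^{C-m/2}+\lambda^{C-N}$, with $C$ independent of $m$ and $N$. This is at most $\lambda^{-2}$ when $m$ and $N$ are large.
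\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec5}

Write $\theta=\theta_n$, $\gamma=1/\theta>1$ and $\Theta=\Theta^n_\omega$. Suppose that the theorem fails. Then there are a Borel set $E\subset Z\cap\supp\omega$ with $\omega(E)>0$ and $G=0$ on $E$, and constants $M$ and $R_0<\dist(p,\partial\Omega)/20$, such that
\[
\Osc(x,R)\leq ML(x,R)^\gamma\qquad\text{for }x\in E,\ R\leq R_0.
\]
Put $\lambda(t)=M'\log^\gamma(1/t)$, with $M'$ large enough. By \eqref{eq:jensen} and \eqref{eq:sup}, for small $t$, $x\in E$ and $R\leq R_0$,
\begin{equation}\label{eq:hyp}
\Theta(x,R)\leq t\quad\Longrightarrow\quad
\begin{cases}\Theta(x,r)\leq\lambda(t)\,t&\text{for }r\leq R,\\ G(y)\leq\lambda(t)\,t\,|y-x|&\text{for }|y-x|\leq R/2.\end{cases}
\end{equation}

\subsection{Good radii}

Let $b=4000$, and let $A=A(n)$ be a large constant. We say that $r\leq R_0/b$ is a \emph{$t$-good radius} for $x\in E$ if
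\[
\Theta(x,r)\geq t\qquad\text{and}\qquad G\leq Atr\ \text{ in }B(x,2000r).
\]
In that case $\Theta(x',2r)\lesssim t$ for all $x'\in B(x,500r)$. So \eqref{eq:hyp} gives, for small $t$,
\begin{equation}\label{eq:lip}
G(y)\lesssim\lambda(t)\,t\,|y-x'|\qquad\text{for }x'\in E\cap B(x,500r),\ y\in B(x,2000r).
\end{equation}

\begin{lema}\label{lema:J}
Let $J(t)$ be the set of $x\in E$ having a $t$-good radius $r_x$ such that $G\leq\lambda(t)^{-2N}t\,r_x$ in $B(x,r_x/\lambda(t)^2)$. Then $\omega(J(t))\lesssim\lambda(t)^{-4}$ for small $t$.
\end{lema}

\begin{proof}
By Vitali's lemma there are disjoint balls $B(x_i,r_i)$, with $r_i=r_{x_i}$, such that $J(t)$ is the union of the sets $F_i=\{x\in J(t)\cap B(x_i,5r_i):r_x\leq2r_i\}$. Apply Theorem \ref{teo:fall} with $\lambda=\lambda(t)^2$ to $u=G(x_i+5r_i\,\cdot)/(5tr_i)$ and the rescaled copy of $F_i$.

Condition a) follows from \eqref{eq:lip}, and c) from the definition of $J(t)$. If b) failed, we would have $\Theta(x,s)<t'=t/\lambda(t)^2$ for some $x\in F_i$ and $s\in[r_x,5r_i]$. Then \eqref{eq:hyp} would give $t\leq\Theta(x,r_x)\leq\lambda(t')t'<t$. Hence
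\[
\omega(F_i)\leq\lambda(t)^{-4}t\,(5r_i)^n\lesssim\lambda(t)^{-4}\omega(B(x_i,r_i)),
\]
and we sum over $i$.
\end{proof}

\begin{lema}\label{lema:good}
Let $N'=2N+1$. For $\omega$-a.e.\ $x\in E$ and all $s>0$ small enough depending on $x$, there is a $t$-good radius for $x$ with $s\lesssim t\lesssim s\,\lambda(s)^{N'}$.
\end{lema}

\begin{proof}
By Lemma \ref{lema:J} and the Borel--Cantelli lemma, we may assume that $x$ lies in only finitely many of the sets $J(2^{-j})$. We may also assume that $\liminf_{r\to0}\omega(B(x,r))/r^{n+1}>0$, since this holds almost everywhere for any Radon measure. Set
\[
r_i=b^{-i}R_0,\qquad U_i=\dashint_{\partial B(x,r_i)}G\,d\sigma,\qquad a_i=\frac{U_i}{r_i},\qquad q_i=\frac{U_i}{U_{i+1}},\qquad Q=b^{N'+1}.
\]
By \eqref{eq:jensen}, $a_i\to0$ and $U_i\geq c(x)r_i^2$. In particular, $q_i\leq Q$ for infinitely many $i$.

If $q_{i-1}\leq Q$ and $q_i\geq2$, then $r_i$ is $t$-good for some dyadic $t\approx a_i$. Indeed, $U_i/2\leq U_i-U_{i+1}\lesssim r_i\Theta(x,r_i)$, while $G\lesssim U_{i-1}\leq Qa_ir_i$ in $B(x,2000r_i)$. This fixes the constant $A$.

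Given a small $s$, let $i_1$ be the first index with $a_{i_1+1}<s$. Then $q_{i_1}>b$. Let $i_0\leq i_1$ be the largest index with $q_{i_0-1}\leq Q$. Then $q_{i_0}\geq2$, and $a_{i+1}<b^{-N'}a_i$ for $i_0\leq i<i_1$. So $a=a_{i_0}\geq s$, and $r_{i_0}$ is $t$-good for a dyadic $t\approx a$. As $s\to0$ we have $i_0\to\infty$, and hence $t\to0$.

It remains to show that $a<s\lambda(t)^{N'}$. If not, the first $i>i_0$ with $a_i<a\lambda(t)^{-N'}$ satisfies $i\leq i_1+1$. Thus
\[
a\lambda(t)^{-N'}\leq a_{i-1}\leq a\,b^{-N'(i-1-i_0)},
\]
which gives $r_i\geq r_{i_0}/(b\lambda(t))$. Moreover, $G\lesssim a_ir_i\lesssim\lambda(t)^{-2N-1}t\,r_{i_0}$ in $B(x,r_i/2)$. Hence $x\in J(t)$, which is impossible for small $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Fix $K>\gamma N'$, and let $s_j=(j!)^{-K}$ and $\lambda_j=\lambda(s_j)\approx(j\log j)^\gamma$. Then
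\begin{equation}\label{eq:levels}
s_j\lambda_j^{N'}=o(s_{j-1}).
\end{equation}
Let $S_j$ be the union of all the balls $B(x',\rho')$ with $x'\in E$, $\rho'\leq R_0$ and $G\leq s_j\rho'$ in $B(x',10\rho')$. These open sets decrease with $j$.

By Lemma \ref{lema:good} there is $E'\subset E$ with $\omega(E')>0$ such that, for all large $j$, every $x\in E'$ has a $t$-good radius $r$ with $s_j\lesssim t\lesssim s_j\lambda_j^{N'}$. Fix such $j$, $x$ and $r$. By \eqref{eq:levels}, $B(x,41r)\subset S_{j-1}$. We will apply Theorem \ref{teo:key}, with $\eta=1/A$, to $u=G(x+r\,\cdot)/(Atr)$ and the rescaled copy of $\overline B(x,40r)\cap S_{j+1}$.

To check \eqref{eq:key}, let $y\in\overline B(x,40r)\cap B(x',\rho')$, where $B(x',\rho')$ is one of the balls defining $S_{j+1}$. If $\rho'\geq40r$, then $\Theta(x,\rho')\lesssim s_{j+1}$ by \eqref{eq:sup}. So \eqref{eq:hyp} gives $t\leq\Theta(x,r)\lesssim\lambda_{j+1}s_{j+1}$, which contradicts \eqref{eq:levels}. Thus $\rho=\rho'/40<r$. For large $j$,
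\[
G\leq40s_{j+1}\rho\leq\delta At\rho\qquad\text{in }B(y,3\rho).
\]
By \eqref{eq:lip}, $G\lesssim\lambda_jt\,r'$ in $B(y,r')$ for $\rho\leq r'\leq r$. So \eqref{eq:key} holds with $\lambda\approx\lambda_j$, and therefore
\[
\omega\big(\overline B(x,40r)\setminus S_{j+1}\big)\gtrsim\lambda_j^{-\theta}\,t\,r^n\gtrsim\frac{\omega(\overline B(x,200r))}{j\log j}.
\]
Vitali's lemma for the balls $\overline B(x,40r)$, $x\in E'$, now yields
\[
\omega(S_{j-1}\setminus S_{j+1})\gtrsim\frac{\omega(E')}{j\log j}
\]
for all large $j$. The left-hand sides have sum at most $2$, while the right-hand sides have infinite sum. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{teo:sharp}}\label{sec6}

In this section we fix $\theta>0$ and an admissible $D$ with $I_\theta(D)<0$. Implicit constants may depend on both. After a dilation, $D$ coincides with $\HH$ outside $B(0,1/2)$. All Green functions and harmonic measures have pole at $0$. We extend the Poisson kernel $k=d\omega/d\sigma$ of a bounded smooth domain to a positive continuous function on $\R^{n+1}$ that is constant near infinity.

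\begin{lema}\label{lema:plant}
There is $b\in(0,1)$ with the following property. For every bounded smooth domain $\Omega\ni0$ and all small enough $\ell>0$, there is a smooth domain $\Omega^\ell$ with $\overline\Omega\subset\Omega^\ell\subset\{\dist(\cdot,\Omega)<3\ell\}$ such that:
\begin{enumerate}[label=\alph*)]
\item $0\leq G^\ell-G\leq C(\Omega)\ell$, and hence $\omega^\ell\to\omega$ weakly as $\ell\to0$;
\item $\omega^\ell(B(y,r))\approx k(y)r^n$ for $y\in\partial\Omega^\ell$ and $r\leq4\ell^{1/2}$, with constants independent of $\Omega$;
\item for every continuous $\varphi\geq0$,
\[
\limsup_{\ell\to0}\int\varphi\,(k^\ell)^\theta\,d\omega^\ell\leq b\int\varphi\,k^\theta\,d\omega.
\]
\end{enumerate}
\end{lema}

\begin{proof}
We begin with a flat model. Let $T$ be large. Let $\{a_i\}\subset\partial\HH$ be $T$-separated, with every point of $\partial\HH$ within distance $T$ of some $a_i$. Let $D_i$ be the image of $D$ under an isometry that preserves $\HH$ and maps $0$ to $a_i$. Let $D_*$ coincide with $D_i$ in each $B(a_i,1)$, and with $\HH$ elsewhere. Let $u_*$ be harmonic in $D_*$ and zero on $\partial D_*$, with $u_*-x_{n+1}$ bounded.

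Extend $v_i=u_{D_i}-x_{n+1}$ by odd reflection outside $B(a_i,1)$. By \eqref{eq:decay}, the function $u_*-x_{n+1}-\sum_iv_i$ is bounded and harmonic in $D_*$. Its boundary values vanish outside the balls $B(a_i,1)$, and equal $-\sum_{j\neq i}v_j$ in $B(a_i,2)$. So they are $O(T^{-n-1})$ in $\mathcal C^2$. By the maximum principle and Schauder estimates, its gradient is $O(T^{-n-1})$.

Let $Q_i$ be the set of points of $\partial D_*$ whose nearest center is $a_i$. Then $\sigma(Q_i)\lesssim T^n$, and $|\nabla u_*|=k_{D_i}+O(T^{-n-1})$ on $Q_i$. Using \eqref{eq:decay} again,
\[
\int_{Q_i}(|\nabla u_*|^\theta-1)|\nabla u_*|\,d\sigma=I_\theta(D)+O(1/T).
\]
Fix $T$ large. Then there is $b'<1$ such that, in every such model,
\begin{equation}\label{eq:model}
|\nabla u_*|\approx1\ \text{ on }\partial D_*,\qquad\int_{Q_i}|\nabla u_*|^{1+\theta}\,d\sigma\leq b'\int_{Q_i}|\nabla u_*|\,d\sigma.
\end{equation}

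Now let $\Omega'=\{\dist(\cdot,\Omega)<2\ell\}$, and let $\{a_i\}$ be a maximal $T\ell$-separated subset of $\partial\Omega'$. In boundary normal coordinates centered at $a_i$, replace $\HH\cap B(0,\ell)$ by $(\ell D)\cap B(0,\ell)$. This defines $\Omega^\ell$. Comparison with the Green function of the $3\ell$-neighborhood of $\Omega$ gives a).

Dilate by $1/\ell$ about any $a_i$, and divide $G^\ell$ by $\ell k(a_i)$. Any sequence of such blow-ups with $\ell\to0$ has a subsequence along which the domains converge smoothly on compact sets to a model $D_*$, up to a rotation. By a) and Schauder estimates, the functions converge to $u_*$, locally in $\mathcal C^1$ up to the boundary. Fix $b\in(b',1)$. By \eqref{eq:model}, for small $\ell$ all the corresponding cells $Q_i^\ell\subset\partial\Omega^\ell$ satisfy
\[
k^\ell\approx k(a_i)\ \text{ on }Q_i^\ell,\qquad\int_{Q_i^\ell}(k^\ell)^\theta\,d\omega^\ell\leq b\,k(a_i)^\theta\,\omega^\ell(Q_i^\ell).
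\]
The first estimate gives b), since $\sigma(\partial\Omega^\ell\cap B(y,r))\approx r^n$ for $r\leq4\ell^{1/2}$. Summing the second one against $\varphi(a_i)$ and using weak convergence gives c).
\end{proof}

We now iterate the lemma. Fix $\beta\in(b,1)$. Let $\Omega_0=B(0,1)$, with $k_0$ constant, and let $\ell_0=1/100$. Define $\Omega_m=(\Omega_{m-1})^{\ell_m}$, and denote by $G_m$, $\omega_m$ and $k_m$ the associated objects. We take $\ell_m\leq\ell_{m-1}/100$ so small that
\begin{equation}\label{eq:choice}
\begin{gathered}
\|G_m-G_{m-1}\|_\infty\leq\ell_m^{3/4},\qquad\ell_m^{1/8}\leq\inf k_{m-1},\\
k_{m-1}(x)\leq2k_{m-1}(y)\ \text{ whenever }|x-y|\leq\ell_m,
\end{gathered}
\end{equation}
and also
\begin{equation}\label{eq:moments}
\int(k_i/k_j)^\theta\,d\omega_m<2\beta^{i-j}\qquad\text{for }0\leq j\leq i\leq m.
\end{equation}
The last condition can be met by induction. For $i<m$ it follows from weak convergence, for $j<i=m$ from c) with $\varphi=k_j^{-\theta}$, and for $j=i=m$ it is trivial. Note that $B(0,1)\subset\Omega_m\subset B(0,2)$.

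\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Choose $\theta<\theta_n$ and $\gamma'$ with $1/\theta<\gamma'<\gamma$. By \eqref{eq:crit} there is $D$ with $I_\theta(D)<0$. Perform the construction above, and let $\Omega=\bigcup_m\Omega_m$. Then $\omega_m\to\omega$ weakly, and $\|G-G_m\|_\infty\leq2\ell_{m+1}^{3/4}$.

Let $x\in\partial\Omega$ and $\ell_{m+1}^{1/2}\leq r\leq\ell_m^{1/2}$. Since $\dist(x,\partial\Omega_m)\leq4\ell_{m+1}$, part b) and \eqref{eq:choice} show that $\omega_m(B(x,r/2))$ and $\omega_m(B(x,2r))$ are both comparable to $k_{m-1}(x)r^n$. If $\zeta$ is a smooth cutoff at scale $r$ centered at $x$, then
\[
\Big|\int\zeta\,d(\omega-\omega_m)\Big|\lesssim r^{n-1}\ell_{m+1}^{3/4}\leq\ell_{m+1}^{1/8}\,k_{m-1}(x)\,r^n.
\]
Hence, for large $m$,
\begin{equation}\label{eq:density}
\Theta^n_\omega(x,r)\approx k_{m-1}(x)\qquad\text{for }\ell_{m+1}^{1/2}\leq r\leq\ell_m^{1/2}.
\end{equation}

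Letting $m\to\infty$ in \eqref{eq:moments} and using Chebyshev's inequality, we get
\[
\omega\big(\{k_j>\beta^{j/(2\theta)}\}\big)\lesssim\beta^{j/2},\qquad\omega\Big(\Big\{\sup_{i\geq j}\frac{k_i}{k_j}>j^{\gamma'}\Big\}\Big)\lesssim j^{-\gamma'\theta}.
\]
Both bounds are summable. So, for $\omega$-a.e.\ $x$ and all large $j$, we have $\log(1/k_j(x))\gtrsim j$ and $\sup_{i\geq j}k_i(x)/k_j(x)\leq j^{\gamma'}$. By \eqref{eq:density}, $x\in Z$ and $\Osc(x,R)\lesssim L(x,R)^{\gamma'}$ for all small $R$. Since $L(x,R)\to\infty$ and $\gamma'<\gamma$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{teo:theta}}\label{sec7}

Let $e_1,\dots,e_{n+1}$ be the Dirac matrices of $\R^{n+1}$, normalized to be Hermitian and to satisfy $e_ie_j+e_je_i=2\delta_{ij}$. Write $e(x)=\sum_ix_ie_i$ and $\mathcal D=\sum_ie_i\partial_i$, so that $\mathcal D^2=\Delta$. We need three facts about vector-valued solutions of $\mathcal D\psi=0$.

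First, the vector field with components $\langle e_i\psi,\psi\rangle$ is divergence free.

Second, $|\psi|^{a}$ is subharmonic for $a=\frac{n-1}n$; see \cite{SW}. Indeed, in any orthonormal frame the equation gives $|\partial_1\psi|^2\leq n\sum_{i\geq2}|\partial_i\psi|^2$. Hence $|\nabla|\psi||^2\leq\frac n{n+1}|\nabla\psi|^2$, and where $\psi\neq0$,
\[
\Delta|\psi|^a=a|\psi|^{a-2}\big(|\nabla\psi|^2-(2-a)|\nabla|\psi||^2\big)\geq0.
\]

Third, let $\Omega$ be a bounded smooth domain with outer normal $\nu$, and let $P_\pm=\frac12(1\pm e(\nu))$. For every smooth $g$ on $\partial\Omega$, the problem
\begin{equation}\label{eq:dirac}
\mathcal D\psi=0\ \text{ in }\Omega,\qquad P_-\psi=P_-g\ \text{ on }\partial\Omega
\end{equation}
has a unique solution, which is smooth in $\overline\Omega$; see \cite{HMZ}. The boundary conditions $P_\pm\psi=0$ are elliptic and adjoint to each other, and both have trivial kernel by the first fact.

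\begin{lema}\label{lema:dirac}
Let $\Omega$ be a smooth domain with $B(0,1)\subset\Omega\subset B(0,2)$, and let $k$ be its Poisson kernel with pole at $0$. Then $\int_{\partial\Omega}k^{2n/(n+1)}\,d\sigma\geq c(n)>0$.
\end{lema}

\begin{proof}
Fix a constant unit vector $\psi_0$. The function $g(x)=|x|^{-n-1}e(x)\psi_0$ satisfies $\mathcal Dg=0$ off the origin, and $|g(x)|=|x|^{-n}$. Subtracting from $g$ the solution of \eqref{eq:dirac}, we obtain $\psi$ such that $\mathcal D\psi=0$ in $\Omega\setminus\{0\}$, $\psi-g$ is bounded, and $e(\nu)\psi=\psi$ on $\partial\Omega$.

The function $w=|\psi|^a-|x|^{1-n}$ is $O(|x|)$ near the origin. So it is subharmonic in all of $\Omega$, with $w(0)=0$. Therefore
\[
X:=\int|\psi|^a\,d\omega\geq\int|x|^{1-n}\,d\omega\geq2^{1-n}.
\]
For $|x|=1/2$, Harnack's inequality gives $|\psi(x)|^a\leq2^{n-1}+\int|\psi|^a\,d\omega^x\lesssim X$. By the boundary condition and the divergence theorem,
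\[
\int_{\partial\Omega}|\psi|^2\,d\sigma=\int_{\partial\Omega}\langle e(\nu)\psi,\psi\rangle\,d\sigma\leq\int_{\partial B(0,1/2)}|\psi|^2\,d\sigma\lesssim X^{2/a}.
\]
Since $1-\frac a2=\frac{n+1}{2n}$, H\"older's inequality yields
\[
X\leq\Big(\int_{\partial\Omega}|\psi|^2\,d\sigma\Big)^{a/2}\|k\|_{L^{2n/(n+1)}(\partial\Omega)}\lesssim X\,\|k\|_{L^{2n/(n+1)}(\partial\Omega)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:theta}]
Lemma \ref{lema:wolff} gives $\theta_n>0$. Let $\theta=\frac{n-1}{n+1}$, and suppose that $I_\theta(D)<0$ for some admissible $D$. By \eqref{eq:moments} with $j=0$ and $i=m$, the domains $\Omega_m$ of Section \ref{sec6} satisfy
\[
\int_{\partial\Omega_m}k_m^{2n/(n+1)}\,d\sigma=\int k_m^\theta\,d\omega_m\lesssim\beta^m\longrightarrow0.
\]
This contradicts Lemma \ref{lema:dirac}. Hence $\theta_n\leq\frac{n-1}{n+1}$.
\end{proof}

\end{document}
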